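\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\id}{{\rm id}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the finiteness of hyperbolic entropy
for singular foliations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh, Nguy\^en and Sibony proved that a Brody hyperbolic foliation with
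linearizable singularities on a compact complex surface has finite hyperbolic
entropy. We give a short proof, which also yields Bacher's extension to
non-degenerate singularities. The idea is to compare a large disc in a leaf
with nearby leaves starting from the point where its linear holonomy is
largest.
\end{abstract}

\noindent
{\bf Classification AMS 2010:} 37F75, 37A35.


\section{Introduction} \label{section_intro}

Let $(X,\Lc,E)$ be a holomorphic foliation by Riemann surfaces on a compact
complex surface $X$, with finite singular set $E$. A point $q\in E$ is
{\it non-degenerate} if, near $q$, the foliation is generated by a holomorphic
vector field $F$ with $F(q)=0$ and $DF(q)$ invertible. This holds in particular
when $q$ is {\it linearizable}, that is, when in suitable coordinates one can
take
$$F(z)=\lambda_1z_1{\partial\over\partial z_1}
+\lambda_2z_2{\partial\over\partial z_2},\qquad \lambda_1\lambda_2\not=0.$$

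Fix a Hermitian metric on $X$, with distance $\dist$. The foliation is
{\it Brody hyperbolic} if the holomorphic maps from the unit disc $\D$ to the
leaves have uniformly bounded derivative at $0$. The leaf $L_x$ through a point
$x\notin E$ then has a universal covering map $\phi_x:\D\to L_x$ with
$\phi_x(0)=x$, unique up to a rotation of $\D$. For $q\in E$, let $\phi_q$ be
the constant map $q$. With $\D_R$ the disc of center $0$ and Poincar\'e radius
$R$, the Bowen distances of \cite{DNS1} are
$$\dist_R(x,y):=\inf_{\theta\in\R}\ \sup_{\xi\in\D_R}
\dist\big(\phi_x(e^{i\theta}\xi),\phi_y(\xi)\big).$$
If $N(R,\epsilon)$ is the least number of balls of radius $\epsilon$ for
$\dist_R$ that cover $X$, the {\it hyperbolic entropy} is
$$h(\Lc):=\sup_{\epsilon>0}\ \limsup_{R\to\infty}{1\over R}\log N(R,\epsilon).$$

\begin{theorem} \label{th_main}
A Brody hyperbolic foliation $(X,\Lc,E)$ on a compact complex surface, all of
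whose singularities are non-degenerate, has finite hyperbolic entropy. More
precisely, there is a constant $C$ such that $N(R,Ce^{-R})\leq e^{CR}$ for all
large $R$.
\end{theorem}

The finiteness of $h(\Lc)$ is due to Dinh, Nguy\^en and Sibony
\cite[Theorem 1.1]{DNS2} for linearizable singularities, and to Bacher
\cite{Bacher2} for non-degenerate ones. Our contribution is the proof.
Foliations of degree at least 2 on $\P^2$ with non-degenerate singularities are
Brody hyperbolic, by Glutsyuk \cite{Glutsyuk} and Lins Neto \cite{Neto}. So we
also recover the following statement.

\begin{corollary}
On $\P^2$, every foliation of degree at least $2$ with non-degenerate
singularities has finite hyperbolic entropy.
\end{corollary}

The difficulty is that, because of the singular points, the obvious bound for
the expansion of the holonomy in time $R$ is doubly exponential. Bowen balls
therefore cannot be counted by their size. The proofs in \cite{DNS2,Bacher2}
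cut the singular charts into cells, refine coverings of a mesh of transversals
by induction on time, and record this process in trees. They then solve a
Beltrami equation to compare the covering maps of two leaves.

We use none of these constructions, and we never bound the expansion of the
holonomy. Given a large disc $\phi_x(\overline\D_S)$, we move to the point
$\phi_x(a)$ where the linear holonomy is largest. Seen from there, the linear
holonomy does not expand anywhere on the disc. Hence every leaf which passes
exponentially close to $\phi_x(a)$ follows the whole disc. Exponentially many
leaves are thus enough to follow all the discs, and it only remains to choose
exponentially many points on each of them.

In Section \ref{section_local}, we give $X\setminus E$ a metric with
cylindrical ends, for which flow boxes have a uniform size. In Section
\ref{section_poincare}, we compare it with the Poincar\'e metric and prove a
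Schwarz lemma for almost holomorphic maps. Section \ref{section_count} deduces
Theorem \ref{th_main} from the shadowing property just described, and Section
\ref{section_shadow} proves that property. The argument uses only the Schwarz
lemma, in the forms of Pick and Ahlfors, the Cauchy--Pompeiu formula, and basic
facts on differential equations.

Several ingredients come from earlier work. Proposition \ref{prop_metric} is
known, see \cite[Proposition 3.3]{DNS2}, \cite{CML} and
\cite[Proposition 4.2]{Bacher1}; we include a proof. From \cite{DNS1,DNS2} we
take the use of homotheties near $E$, the use of nets inside the leaves, and
the plan of projecting one leaf onto another and showing that the lifted map is
close to an automorphism of $\D$. Lemma \ref{lemma_schwarz} is a variant of
\cite[Proposition 2.2 and Lemma 2.3]{DNS1}, with a linear $\dbar$-correction in
place of the Beltrami equation. The estimate in Section \ref{section_shadow} is
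a continuous form of the control of distortion of Denjoy and Schwartz
\cite{Schwartz}, see also \cite[Section 2.1]{DKN}. Recentering at a point of
maximal derivative is in the spirit of Brody's lemma \cite{Brody}.

\bigskip
\noindent
{\bf Notation.} The hypotheses of Theorem \ref{th_main} are in force
throughout, and $X^*:=X\setminus E$. The Poincar\'e metric is
$2|d\xi|/(1-|\xi|^2)$ on $\D$. On $\D$ and on the leaves, its norm and distance
are written $\|\cdot\|_P$ and $\dist_P$. The Euclidean radius of $\D_R$ lies
between $1-2e^{-R}$ and $1-e^{-R}$. Since $\D$ is homogeneous, Brody
hyperbolicity says that the maps $\phi_x$ are uniformly Lipschitz from
$(\D,\dist_P)$ to $(X,\dist)$. For a smooth map $\tau$ between open subsets of
$\D$, we denote by $\|\dbar\tau\|_P$ the norm of the antilinear part of $D\tau$
for the Poincar\'e metric of $\D$ at the source and at the target. The
constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on the
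foliation and on the metrics and charts fixed once and for all.


\section{Local geometry near singular points} \label{section_local}

We first stretch $X^*$ near $E$, so that the singular points no longer affect
the local geometry of the foliation.

Around each $q\in E$, choose coordinates $z$ centered at $q$ and ranging over
the ball $\{\|z\|<2\}$ of $\C^2$. We take these charts disjoint, and so small
that the vector field $F$ which generates $\Lc$ satisfies
$\|F(z)\|\asymp\|z\|$. Put $\B_q:=\{\|z\|<1\}$. Fix a Hermitian metric $g$ on
$X^*$, and define a function $\ell\geq1$ on $X^*$, such that
$$g={\|dz\|^2\over\|z\|^2}\quad\mbox{and}\quad \ell=1-\log\|z\|
\qquad\mbox{on each }\B_q\setminus\{q\},$$
with $\ell=1$ outside these balls. We write $\|\cdot\|_g$, $\dist_g$ and $\exp$
for the norm, the distance and the Riemannian exponential map of $g$.

The punctured ball $\B_q\setminus\{q\}$ is isometric to the product of
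$(1,\infty)$ with the unit sphere of $\C^2$, the first coordinate being $\ell$.
So $g$ is complete, $\ell$ is 1-Lipschitz for $g$, and $\|F\|_g\asymp1$ on
$\B_q\setminus\{q\}$. We also have $\dist\lesssim\dist_g$. Finally, for
$\Lambda\geq1$ and $0<\delta<1$,
\begin{equation} \label{eq_net}
\{\ell\leq\Lambda\}\mbox{ has a $\delta$-dense subset for $\dist_g$ with }
O(\Lambda\delta^{-4})\mbox{ points}.
\end{equation}

\begin{lemma} \label{lemma_box}
Each $p\in X^*$ is the center of a flow box $\U_p\subset X^*$, with holomorphic
coordinates $(s,t)\in\D^2$ and plaques $\{t={\rm const}\}$, in which $g$ is
comparable to the Euclidean metric and has coefficients bounded in every
$\Cc^j$-norm. The bounds are independent of $p$.
\end{lemma}
\proof
For $p$ in a compact subset of $X^*$, translate and rescale the coordinates of
finitely many flow boxes. Now let $p\in\B_q$ with $\rho:=\|p\|\leq1/2$. The
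homothety $z\mapsto z/\rho$ preserves $\|dz\|^2/\|z\|^2$. It sends $p$ to a
point $p'$ of the unit sphere, and $F$ to the vector field
$F_\rho(z):=F(\rho z)/\rho$, whose norm is $\asymp1$ on the shell
$\{1/2<\|z\|<2\}$. Let $\varphi_\zeta$ be the flow of $F_\rho$ and $v$ a unit
vector orthogonal to $F_\rho(p')$. By Cauchy's estimates and the inverse
function theorem, there is a constant $\kappa>0$, independent of $p$, such that
$$(s,t)\mapsto\varphi_{\kappa s}(p'+\kappa tv)$$
embeds $2\D^2$ in the shell, with uniform bounds on the differential and on its
inverse. Its restriction to $\D^2$, multiplied by $\rho$, gives $\U_p$.
\endproof

The boxes $\U_p$ have bounded diameter for $g$. Hence $\ell\asymp\ell(p)$ on
$\U_p$.


\section{Poincar\'e metric and almost holomorphic maps} \label{section_poincare}

This section contains two applications of the Schwarz lemma. The first one
compares hyperbolic time with length for $g$.

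\begin{proposition} \label{prop_metric}
For every vector $v$ tangent to a leaf at a point $p\in X^*$, we have
$\|v\|_g\asymp\ell(p)\|v\|_P$.
\end{proposition}
\proof
On a compact subset of $X^*$, the inequality $\|v\|_g\lesssim\|v\|_P$ is Brody
hyperbolicity, and the opposite one is the Schwarz lemma for the plaques of
$\U_p$. So we may assume that $p$ is close to a point $q\in E$ and that
$v=F(p)$. We have to show that $\|v\|_P\asymp1/\ell(p)$.

The field $F$ is bounded for the complete metric $g$, and $p$ is at distance
$\ell(p)-1$ from $\partial\B_q$. So the complex flow line of $F$ through $p$ is
defined on a disc of radius $\gtrsim\ell(p)$. The Schwarz lemma gives
$\|v\|_P\lesssim1/\ell(p)$.

Conversely, the maps $\phi_p$ are uniformly Lipschitz, so there is a constant
$r_0>0$ such that $f:=\phi_p$ sends $r_0\D$ into $\{\|z\|<1/2\}$. On this disc,
write $f'=\chi\cdot F\circ f$, with $\chi$ holomorphic and nowhere zero. The
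function $u:=-\log\|f\|^2$ is superharmonic and larger than 1, and direct
differentiation gives
$$|u_\xi|^2-u_{\xi\bar\xi}={\|f'\|^2\over\|f\|^2}\gtrsim|\chi|^2.$$
Therefore $\lambda:=|\chi|/u$ satisfies
$$(\log\lambda)_{\xi\bar\xi}={|u_\xi|^2\over u^2}-{u_{\xi\bar\xi}\over u}
\geq{|u_\xi|^2-u_{\xi\bar\xi}\over u^2}\gtrsim\lambda^2.$$
By Ahlfors' lemma \cite{Ahlfors}, a smooth positive function $\lambda$ on
$r_0\D$ with $(\log\lambda)_{\xi\bar\xi}\geq\kappa\lambda^2$, $\kappa>0$,
satisfies $\lambda(0)\leq1/(r_0\sqrt\kappa)$. Thus
$|\chi(0)|\lesssim u(0)\lesssim\ell(p)$. Since
$|\chi(0)|\,\|v\|_P=\|f'(0)\|_P=2$, we get $\|v\|_P\gtrsim1/\ell(p)$.
\endproof

As $\ell$ is 1-Lipschitz for $g$, it follows that $\log\ell$ is Lipschitz along
the leaves for the Poincar\'e metric. In other words, there is a constant $c>0$
such that
\begin{equation} \label{eq_depth}
e^{-cR}\ell(x)\leq\ell\circ\phi_x\leq e^{cR}\ell(x)
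\quad\mbox{on }\overline\D_R,\qquad\mbox{for all } x\in X^*,\ R>0.
\end{equation}

The second application will allow us to compare the covering maps of two
leaves.

\begin{lemma} \label{lemma_schwarz}
Fix $A\geq1$ and let $R$ be large. Let $\tau:\D_{4AR}\to\D$ be a smooth map
with $\|\dbar\tau\|_P\leq e^{-6R}$ and $\|D\tau(v)\|_P\geq A^{-1}\|v\|_P$ for
all tangent vectors $v$. Then there is an automorphism $m$ of $\D$ such that
$m(0)=\tau(0)$ and $\dist_P(\tau,m)\lesssim e^{-R}$ on $\D_R$. The implicit
constant depends only on $A$.
\end{lemma}
\proof
After composing with an automorphism, we may assume that $\tau(0)=0$. The map
$\tau$ is a local diffeomorphism, and lifting a path by $\tau$ multiplies its
length by at most $A$. So the radii of $\D_{4R}$ lift to paths starting at $0$,
and they define a smooth map $\sigma:\D_{4R}\to\D_{4AR}$ with $\sigma(0)=0$ and
$\tau\circ\sigma=\id$. The Jacobian of $\tau$ for the Poincar\'e metric is at
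least $A^{-2}$ in absolute value, so $\|\dbar\sigma\|_P\leq A^2e^{-6R}$.

Put $\varepsilon:=e^{-3R}$ and write $\D_{3R}=r\D$, so that
$1-r\leq2\varepsilon$. Let $f$ be either $\tau$ or $\sigma$. In Euclidean
terms, $|f|<1$ and $|\dbar f|\lesssim\varepsilon$ on $r\overline\D$. By the
Cauchy--Pompeiu formula, $f$ differs by $O(\varepsilon)$ from a holomorphic
function $\widetilde f$ on $r\D$, and we can arrange that $\widetilde f(0)=0$.
The Schwarz lemma gives $|\widetilde f(\xi)/\xi|\leq1+O(\varepsilon)$. Dividing
by a constant $1+O(\varepsilon)$, we obtain a holomorphic function
$u_f:r\D\to\D$ such that
\begin{equation} \label{eq_factor}
f(\xi)=\xi u_f(\xi)+O(\varepsilon)\quad\mbox{on }r\D.
\end{equation}

For $f=\sigma$, this shows that $\xi_0:=\sigma(1/2)$ satisfies
$|\xi_0|\leq1/2+O(\varepsilon)$. For $f=\tau$, since $\tau(\xi_0)=1/2$, it then
shows that $|u_\tau(\xi_0)|\geq1-O(\varepsilon)$. Choose $\theta\in\R$ such
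that $k:=1-e^{-i\theta}u_\tau$ satisfies $|k(\xi_0)|\lesssim\varepsilon$. The
function $k$ has positive real part. By the Schwarz--Pick lemma, $\log|k|$ is
therefore 1-Lipschitz for the Poincar\'e metric of the disc $r\D$. For that
metric, all points of $\D_R$ are within distance $R+O(1)$ of $\xi_0$. Hence
$|k|\lesssim e^R\varepsilon$ on $\D_R$, and \eqref{eq_factor} gives
$|\tau(\xi)-e^{i\theta}\xi|\lesssim e^{-2R}$ there. Since $1-|\xi|\geq e^{-R}$
on $\D_R$, we can take $m(\xi):=e^{i\theta}\xi$.
\endproof


\section{Finiteness of entropy: counting Bowen balls} \label{section_count}

We now state the shadowing property and derive the theorem from it. Its
essential feature is that the precision $\delta$ required of $y$ does not
depend on the size of the holonomy.

\begin{proposition} \label{prop_shadow}
There are constants $A\geq1$ and $\epsilon_1>0$ with the following property.
Let $x\in X^*$ and $S,\Lambda\geq1$ be such that $\ell\circ\phi_x\leq\Lambda$
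on $\overline\D_S$, and let $0<\delta\leq\epsilon_1/(S\Lambda)$. Then there is
a point $a\in\overline\D_S$ such that every $y\in X^*$ with
$\dist_g(y,\phi_x(a))\leq\delta$ admits a smooth map $\tau:\overline\D_S\to\D$
satisfying
\begin{enumerate}
\item[\rm(i)] $\dist_g(\phi_x,\phi_y\circ\tau)\leq A\delta$ on $\overline\D_S$,
and $\dist_P(0,\tau(a))\leq1$;
\item[\rm(ii)] $\|\dbar\tau\|_P\leq A\delta$, and
$A^{-1}\|v\|_P\leq\|D\tau(v)\|_P\leq A\|v\|_P$ for all tangent vectors $v$.
\end{enumerate}
\end{proposition}

\noindent
{\bf Proof of Theorem \ref{th_main}, assuming Proposition \ref{prop_shadow}.}
For $R$ large, put
$$S:=4AR,\qquad \Lambda:=e^{(c+1)R+cS},\qquad \delta:=e^{-7R}\Lambda^{-1}.$$
Then $\delta\leq\epsilon_1/(S\Lambda)$ and $A\delta\leq e^{-6R}$. Let $Y$ be a
$\delta$-dense subset of $\{\ell\leq\Lambda\}$ as in \eqref{eq_net}. Let $W$ be
a maximal $e^{-2R}$-separated subset of $\overline\D_{AS+1}$ for $\dist_P$.
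Comparing areas, we have $\#W\lesssim e^{AS+4R}$. Fix a covering map $\phi_y$
for each $y\in Y$. The set
$$G:=E\cup\big\{\phi_y(\zeta):\ y\in Y,\ \zeta\in W\big\}$$
has $O(\Lambda\delta^{-4}e^{AS+4R})=e^{O(R)}$ points. It suffices to show that
every $x\in X^*$ is within $O(e^{-R})$ of $G$ for $\dist_R$.

Suppose first that $\ell(x)>e^{(c+1)R}$. By \eqref{eq_depth}, we have
$\ell\circ\phi_x>e^R$ on $\D_R$. So the connected set $\phi_x(\D_R)$ lies in a
single ball $\B_q$, and $\|\phi_x\|\leq e^{1-e^R}\leq e^{-R}$ on $\D_R$. Hence
$\dist_R(x,q)\lesssim e^{-R}$.

Otherwise, \eqref{eq_depth} gives $\ell\circ\phi_x\leq\Lambda$ on
$\overline\D_S$. Take $a$ as in Proposition \ref{prop_shadow}, a point $y\in Y$
with $\dist_g(y,\phi_x(a))\leq\delta$, and the corresponding map $\tau$. By (i)
and (ii), the point $\tau(0)$ lies in $\overline\D_{AS+1}$, so it is within
$e^{-2R}$ of some $\zeta\in W$ for $\dist_P$. Lemma \ref{lemma_schwarz}
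provides an automorphism $m$ with $m(0)=\tau(0)$ and
$\dist_P(\tau,m)\lesssim e^{-R}$ on $\D_R$. Define
$$b:=m^{-1}(\zeta)\quad\mbox{and}\quad
m'(\xi):=m\Big({\xi+b\over1+\bar b\xi}\Big).$$
Since $|b|\leq e^{-2R}$, the fraction equals $\xi+O(e^{-2R})$. So
$\dist_P(m,m')\lesssim e^{-R}$ on $\D_R$. Using (i) and the Lipschitz bound for
$\phi_y$, we obtain on $\D_R$
$$\dist(\phi_x,\phi_y\circ m')\lesssim
\dist_g(\phi_x,\phi_y\circ\tau)+\dist_P(\tau,m')\lesssim e^{-R}.$$
But $\phi_y\circ m'$ is a universal covering map of $L_y$ which sends $0$ to
$\phi_y(\zeta)\in G$. Therefore $\dist_R(x,\phi_y(\zeta))\lesssim e^{-R}$.
\hfill $\square$


\section{Finiteness of entropy: shadowing a leaf} \label{section_shadow}

It remains to prove Proposition \ref{prop_shadow}. Let $x,S,\Lambda,\delta$ be
as in that statement, and write $\phi:=\phi_x$. We begin with the choice of
$a$.

Let $\Nc$ be the complex line bundle on $X^*$ orthogonal to the leaves for $g$.
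If $t$ is the transverse coordinate of a flow box, then $dt$ trivializes $\Nc$.
Any other transverse coordinate $t'$ is locally a holomorphic function of $t$,
so the ratio $dt'/dt$ is locally constant along the leaves. Since $\D$ is
simply connected, there is a nowhere vanishing smooth section $\nu$ of
$\phi^*\Nc$ such that $dt(\nu)$ is locally constant for every flow box. This is
a normal vector transported by the linear holonomy. {\it We take for $a$ a
point where $\|\nu\|_g$ attains its maximum on $\overline\D_S$.} After
multiplying $\nu$ by a constant, we have
\begin{equation} \label{eq_max}
\|\nu(a)\|_g=1\quad\mbox{and}\quad\|\nu\|_g\leq1\ \mbox{ on }\overline\D_S.
\end{equation}

To a smooth complex-valued function $w$ on an open subset of $\D$, we associate
the map
$$\psi(\xi):=\exp_{\phi(\xi)}\big(w(\xi)\nu(\xi)\big).$$
We call $w$ a {\it solution} if $\psi$ takes its values locally in a plaque.

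\begin{lemma} \label{lemma_local}
There is a constant $\epsilon_0>0$ such that, for every
$\xi_0\in\overline\D_S$ and $|w_0|<\epsilon_0$, there is a unique germ of
solution with $w(\xi_0)=w_0$. It satisfies
\begin{equation} \label{eq_riccati}
|Dw(v)|\lesssim\Lambda|w_0|^2\|v\|_P
\quad\mbox{for every tangent vector $v$ at $\xi_0$}.
\end{equation}
Moreover, put $p:=\phi(\xi_0)$ and use the coordinate $s$ on the plaques of
$\U_p$. Then the germ $\psi\circ\phi^{-1}$, from the plaque of $p$ to that of
$\psi(\xi_0)$, has differential $\id+O(|w_0|)$ at $p$.
\end{lemma}
\proof
We work in $\U_p$ and take $s\circ\phi$, still denoted by $s$, as a coordinate
near $\xi_0$. Let $n(s)$ be the vector of $\Nc$ at $(s,0)$ with $dt(n(s))=1$.
By the definition of $\nu$, we have $\nu=\beta n$ near $\xi_0$ with a
{\it constant} $\beta\not=0$. Since $\|n\|_g\asymp1$, \eqref{eq_max} gives
$|\beta|\lesssim1$.

For $b\in\C$, let $(\Sigma(s,b),T(s,b))$ be the coordinates of
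$\exp_{(s,0)}(b\,n(s))$. By Lemma \ref{lemma_box}, these functions are defined
for $|s|<1/2$ and $|b|$ less than a fixed constant, and their derivatives up to
order 3 are uniformly bounded. Denote the real partial differentials by $D_s$
and $D_b$. For every $s$, we have $\Sigma(s,0)=s$, $T(s,0)=0$ and
$D_bT(s,0)=\id$. Taylor's formula in $b$ gives
\begin{equation} \label{eq_taylor}
\begin{aligned}
D_s\Sigma&=\id+O(|b|), &\qquad D_b\Sigma&=O(1),\\
D_sT&=O(|b|^2), &\qquad D_bT&=\id+O(|b|).
\end{aligned}
\end{equation}

The function $w$ is a solution exactly when $T(s,\beta w(s))$ is locally
constant. If $\epsilon_0$ is small, $D_bT$ is invertible at $(0,\beta w_0)$,
and the implicit function theorem gives existence and uniqueness.
Differentiating the equation, we get at $s=0$
$$\beta D_sw=-(D_bT)^{-1}D_sT=O(|\beta w_0|^2),
\qquad\mbox{hence}\qquad D_sw=O(|w_0|^2).$$
This implies \eqref{eq_riccati}, because
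$|ds(v)|\asymp\|D\phi(v)\|_g\lesssim\Lambda\|v\|_P$ by Proposition
\ref{prop_metric}. Finally, $\psi\circ\phi^{-1}$ is the map
$s\mapsto\Sigma(s,\beta w(s))$, so the last assertion follows from
\eqref{eq_taylor}.
\endproof

The graphs of the solutions, being locally the level sets of $T(s,\beta w)$,
form a smooth foliation transverse to the discs $\{\xi\}\times\epsilon_0\D$,
$\xi\in\overline\D_S$. So a solution can be continued along any path in
$\overline\D_S$ as long as $|w|$ stays below $\epsilon_0/2$.

\bigskip
\noindent
{\bf End of the proof of Proposition \ref{prop_shadow}.}
We have $\delta\leq\epsilon_1$, and we are free to take $\epsilon_1$ small. Let
$y$ be within $\delta$ of $\phi(a)$ for $\dist_g$. It lies in $\U_{\phi(a)}$,
where its coordinates are $O(\delta)$. Use the notation of the last proof with
$\xi_0=a$. This time $|\beta|\asymp1$, by the equality in \eqref{eq_max}. By
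\eqref{eq_taylor} and the inverse function theorem, the equation
$T(0,\beta w_0)=t(y)$ has a root with $|w_0|\leq c_1\delta$, for some constant
$c_1$. Let $w$ be the germ of solution with $w(a)=w_0$. Then $\psi(a)$ lies on
the plaque of $y$, at distance $O(\delta)$ from $y$.

Continue $w$ along the Poincar\'e geodesic from $a$ to a point
$\xi\in\overline\D_S$. This segment is contained in $\overline\D_S$ and has
length at most $2S$. As long as $|w|\leq2c_1\delta$, the estimate
\eqref{eq_riccati} shows that
$$|w-w_0|\lesssim S\Lambda\delta^2\leq\epsilon_1\delta.$$
For $\epsilon_1$ small, this gives $|w-w_0|<c_1\delta$. So $|w|$ never reaches
$2c_1\delta$, which is less than $\epsilon_0/2$, and the continuation goes on
up to $\xi$. The segment depends continuously on $\xi$. As in the monodromy
theorem, the germs obtained therefore form a single smooth solution $w$ on
$\overline\D_S$, with $|w|\leq2c_1\delta$.

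The associated map $\psi$ takes its values in $L_y$, and by \eqref{eq_max},
$$\dist_g(\phi,\psi)\leq|w|\,\|\nu\|_g\leq2c_1\delta.$$
Since $\overline\D_S$ is simply connected, we can write
$\psi=\phi_y\circ\tau$. The Poincar\'e distance from $y$ to $\psi(a)$ is
$O(\delta)$, so we can choose the lift with $\dist_P(0,\tau(a))\leq1$. This
proves (i).

Near a point $\xi_0\in\overline\D_S$, we have
$\tau=\phi_y^{-1}\circ(\psi\circ\phi^{-1})\circ\phi$. The maps $\phi$ and
$\phi_y$ are holomorphic local isometries for the Poincar\'e metrics. By Lemma
\ref{lemma_local}, the middle map has differential $\id+O(\delta)$ at
$p=\phi(\xi_0)$, in the coordinate $s$. By Lemma \ref{lemma_box} and
Proposition \ref{prop_metric}, the Poincar\'e metric of the leaves is
comparable to $|ds|/\ell(p)$ on all the plaques of $\U_p$. Hence
$\|\dbar\tau\|_P\lesssim\delta$ and $\|D\tau(v)\|_P\asymp\|v\|_P$, which is
(ii). This completes the proof of the proposition, and of Theorem
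\ref{th_main}.
\hfill $\square$

\bigskip

The hypothesis $\dim X=2$ was essential only for the choice of $a$: as $\Nc$
has rank one, the single function $\|\nu\|_g$ measures the whole linear
holonomy. In higher dimension, different normal directions may be most expanded
at different points, so our argument does not settle the conjecture of
\cite{DNS2} that the entropy is finite in every dimension.


\small

\begin{thebibliography}{99}

\bibitem{Ahlfors}
Ahlfors L.V., An extension of Schwarz's lemma,
{\it Trans. Amer. Math. Soc.}, {\bf 43} (1938), 359--364.

\bibitem{Bacher1}
Bacher F., Poincar\'e metric of holomorphic foliations with non-degenerate
singularities, {\it Internat. J. Math.}, {\bf 34} (2023).
{\tt arXiv:2206.08431}

\bibitem{Bacher2}
Bacher F., Finiteness of hyperbolic entropy for holomorphic foliations with
non-degenerate singularities. {\tt arXiv:2311.17236}

\bibitem{Brody}
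Brody R., Compact manifolds and hyperbolicity,
{\it Trans. Amer. Math. Soc.}, {\bf 235} (1978), 213--219.

\bibitem{CML}
Canille Martins J.C. and Lins Neto A., Hermitian metrics inducing the
Poincar\'e metric, in the leaves of a singular holomorphic foliation by curves,
{\it Trans. Amer. Math. Soc.}, {\bf 356} (2004), 2963--2988.

\bibitem{DKN}
Deroin B., Kleptsyn V. and Navas A., On the ergodic theory of free group
actions by real-analytic circle diffeomorphisms. {\tt arXiv:1312.4133}

\bibitem{DNS1}
Dinh T.-C., Nguy\^en V.-A. and Sibony N., Entropy for hyperbolic Riemann
surface laminations I, in {\it Frontiers in complex dynamics}, Princeton Math.
Ser., {\bf 51}, 2014. {\tt arXiv:1105.2307}

\bibitem{DNS2}
Dinh T.-C., Nguy\^en V.-A. and Sibony N., Entropy for hyperbolic Riemann
surface laminations II, in {\it Frontiers in complex dynamics}, Princeton Math.
Ser., {\bf 51}, 2014. {\tt arXiv:1109.4489}

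\bibitem{Glutsyuk}
Glutsyuk A.A., Hyperbolicity of the leaves of a generic one-dimensional
holomorphic foliation on a nonsingular projective algebraic variety,
{\it Proc. Steklov Inst. Math.}, {\bf 213} (1996), 83--103.

\bibitem{Neto}
Lins Neto A., Uniformization and the Poincar\'e metric on the leaves of a
foliation by curves, {\it Bol. Soc. Brasil. Mat. (N.S.)}, {\bf 31} (2000),
351--366.

\bibitem{Schwartz}
Schwartz A.J., A generalization of a Poincar\'e--Bendixson theorem to closed
two-dimensional manifolds, {\it Amer. J. Math.}, {\bf 85} (1963), 453--458.

\end{thebibliography}

\end{document}
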